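\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\SLatt}{\mathsf{SLatt}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bs}{\backslash}
\newcommand{\nil}{\varnothing}
\newcommand{\id}{\mathit{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cst}{\mathsf{c}}
\newcommand{\ann}{\mathsf{a}}
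\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}\ }

\title{A Cayley theorem for residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Q(L)$ be the residuated lattice of join-continuous endofunctions of a
complete lattice $L$. We prove that every residuated lattice is isomorphic to
a subalgebra of some $\Q(L)$, meets and both residuals included. When the
algebra is finite, $L$ can be chosen finite and of polynomial size. Every
unital quantale is even isomorphic to an interval of some $\Q(L)$, and the
same holds, homset by homset, for small quantaloids.

A second construction yields a lattice $L$ satisfying all the lattice
identities that hold both in the given algebra and in its order dual. For
involutive residuated lattices this is best possible: such an algebra embeds
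into $\Q(L)$ for some $L$ in a given variety of lattices if and only if its
lattice reduct belongs to that variety. In particular, an involutive
residuated lattice is distributive if and only if it embeds into $\Q(L)$ for
some distributive complete lattice $L$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a complete lattice and let $\Q(L)$ be the set of join-continuous
functions from $L$ to itself. Under composition and the pointwise order,
$\Q(L)$ is a unital quantale, hence a residuated lattice. These algebras are
the natural candidates to do for residuated lattices what symmetric groups do
for groups, and what automorphism groups of chains do for lattice-ordered
groups by Holland's theorem \cite{Holland}. Cayley's argument, however, goes
only half of the way. A residuated lattice $A$ acts by left multiplication on
its lattice of ideals, and the action preserves the unit, products and joins.
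In general it does not preserve meets and residuals. In $\Q(L)$ these are
greatest solutions of inequalities, and most of the competing solutions do not
come from $A$.

The known representation theorems avoid this difficulty in one of two ways.
Some of them drop operations. This is the case of the embeddings of quantales,
which respect joins and products \cite{PK}, and of the relational
representations of the Lambek calculus, which omit joins \cite{AM,Kuz}. The
others modify the target. The closest result to ours that we know of is of
this kind: Galatos and Hor\v{c}\'{\i}k \cite{GH} embed every residuated
lattice into the image of a conucleus on some $\Q(L)$. There, meets and
residuals are those of $\Q(L)$ corrected by an interior operator that depends
on $A$. We refer to \cite{AE,PT,GH} for related results in which $L$ is a
chain.

The problem of finding a Cayley theorem for \emph{involutive} residuated
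lattices was raised by Santocanale \cite{San20}, who also found an
obstruction. He proved that $\Q(L)$ is involutive exactly when $L$ is
completely distributive (see also \cite{EK,EGHK,San21}). In that case $\Q(L)$
is distributive, and so are all its subalgebras. This leaves open what the
subalgebras of $\Q(L)$ are for other lattices $L$, and how the lattice
identities of a subalgebra are related to those of $L$. We answer the first
question for arbitrary $L$, and the second for involutive subalgebras.

Our first result is that no correction of the operations is needed.

\begin{mainthm}\label{thm:A}
Every residuated lattice $A$ is isomorphic to a subalgebra of $\Q(L)$, for
some complete lattice $L$. If $A$ is complete, the subalgebra can be chosen to
be an interval of $\Q(L)$. If $A$ is finite with $n$ elements, $L$ can moreover
be chosen with at most $8(n+2)^4$ elements.
\end{mainthm}

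Thus the $\Q(L)$ have exactly the universal theory of residuated lattices, and
the full Lambek calculus is strongly complete for the semantics in which
formulas denote join-continuous functions. We prove the statement on intervals
for all small quantaloids.

The lattices built for Theorem~\ref{thm:A} are far from distributive, whatever
$A$ is. A different construction, which relies on infinite joins and meets,
keeps the identities of $L$ under control.

\begin{mainthm}\label{thm:B}
Every residuated lattice $A$ embeds into $\Q(L)$, for some complete lattice
$L$ that satisfies every lattice identity holding both in $A$ and in its order
dual.
\end{mainthm}

In the opposite direction, we translate each lattice identity of $L$ into an
identity of $\Q(L)$. When a subalgebra is involutive, the translation can be
undone inside it, and we obtain an exact criterion.

\begin{mainthm}\label{thm:C}
Let $A$ be an involutive residuated lattice and let $\VV$ be a variety of
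lattices. Then $A$ embeds into $\Q(L)$ for some complete lattice $L\in\VV$ if
and only if the lattice reduct of $A$ belongs to $\VV$.
\end{mainthm}

Here the dualizing element of $A$ is sent to some $p\in\Q(L)$, and negation
becomes residuation into $p$. We do not ask that $p$ be dualizing in the whole
of $\Q(L)$; by \cite{San21} this would force $L$ to be completely
distributive. The case of distributive lattices is worth stating separately.

\begin{maincor}
An involutive residuated lattice is distributive if and only if it embeds into
$\Q(L)$ for some distributive complete lattice $L$.
\end{maincor}

So the obstruction of \cite{San20} already arises from the finite distributive
law in $L$, and for distributive $L$ it is the only obstruction. The corollary
applies, for instance, to all MV-algebras, to all De~Morgan monoids, and to
all relation algebras, whether representable or not.

\medskip

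The paper is organised as follows. Section~\ref{sec:defs} fixes notation.
Section~\ref{sec:interval} proves Theorem~\ref{thm:A}. In
Section~\ref{sec:generic} we introduce the generic elements of a module, at
which meets and left residuals can be computed pointwise. In
Section~\ref{sec:tower} we build a module with enough generic elements, and
enough of their duals, to prove Theorem~\ref{thm:B}.
Section~\ref{sec:involutive} contains the translation of identities and the
proof of Theorem~\ref{thm:C}. Section~\ref{sec:remarks} draws consequences for
the equational theory of the $\Q(L)$ and shows that two natural strengthenings
of our results are false.

\section{Definitions and basic facts}\label{sec:defs}

\para{Complete lattices}
A function between complete lattices is \emph{join-continuous} if it preserves
all joins. Equivalently, it has a right adjoint, which we denote by $\rho(f)$.
We write $\SLatt$ for the category of complete lattices and join-continuous
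functions, so that $\Q(L)=\SLatt(L,L)$, and $L^\partial$ for the order dual of
a lattice $L$. Joins in $\SLatt(L,M)$ are pointwise. Meets need not be: we only
have $(f\wedge g)(x)\le f(x)\wedge g(x)$. As in \cite{San20}, for $x\in L$ we
define $\cst_x,\ann_x\in\Q(L)$ by
\[
\cst_x(t):=\begin{cases}x,& t\neq\bot,\\ \bot,& t=\bot,\end{cases}
\qquad
\ann_x(t):=\begin{cases}\top,& t\not\le x,\\ \bot,& t\le x.\end{cases}
\]

\para{Residuated lattices and quantaloids}
A \emph{residuated lattice} is an algebra
$\langle A,\wedge,\vee,\cdot,1,\bs,/\rangle$ which is a lattice and a monoid
and in which
\[
ab\le c\quad\text{iff}\quad b\le a\bs c\quad\text{iff}\quad a\le c/b .
\]
\emph{Embeddings preserve all six operations.} Bounds are not part of the
signature; see Remark~\ref{rem:bounds}. We say that $A$ is \emph{involutive} if
it has a \emph{dualizing} element, that is, an element $0$ such that
$0/(a\bs 0)=a=(0/a)\bs 0$ for all $a\in A$. In this case $a\mapsto 0/a$ is a
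lattice isomorphism from $A$ to $A^\partial$. In \cite{San20} the element $0$
is also required to be cyclic, $a\bs 0=0/a$; we shall not need this.

Complete residuated lattices are the same thing as unital quantales. The
MacNeille completion of a residuated lattice is again a residuated lattice, and
the inclusion is an embedding that preserves all existing joins and meets; see
\cite{GJKO}.

A \emph{quantaloid} is a category whose homsets are complete lattices and whose
composition is join-continuous in each variable. Examples are $\SLatt$ and,
with one object, the unital quantales. Residuals are defined by
$g\circ f\le h$ iff $f\le g\bs h$ iff $g\le h/f$, for arrows of the appropriate
types.

\para{Varieties of lattices}
The lattice of (nonempty) ideals of a lattice $K$ satisfies the identities of
$K$; see \cite{Gratzer}. A nontrivial variety $\VV$ is also closed under adding
a new least element to $K\in\VV$. Indeed, any finite subset of the enlarged
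lattice lies in a sublattice formed by the new element and a principal filter
$\up k$, and this sublattice embeds into $\mathbf 2\times\up k$. Dually, $\VV$
is closed under adding a new greatest element.

\section{Every quantale is an interval of some $\Q(L)$}\label{sec:interval}

The goal of this section is the following statement.

\begin{theorem}\label{thm:interval}
For each small quantaloid $\CC$ there is a functor $\varphi:\CC\to\SLatt$,
$X\mapsto L_X$, with the following properties:
\begin{enumerate}
\item for all objects $X,Y$, $\varphi$ is an order isomorphism from $\CC(X,Y)$
onto the interval $[\varphi(\bot),\varphi(\top)]$ of $\SLatt(L_X,L_Y)$;
\item $\varphi$ preserves both residuals.
\end{enumerate}
If $\CC$ has one object $X$ and a finite number $n$ of arrows, then $L_X$ has
at most $8(n+2)^4$ elements.
\end{theorem}

The idea comes from the theorems of Brenner and Corner \cite{Brenner,Corner},
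which realize an algebra as the algebra of those endomorphisms of a module that
leave certain submodules invariant. We use principal ideals in place of
submodules. Graphs of linear maps are replaced by triples of coordinates,
similar to those of Schmidt's lattices $M_3[D]$ \cite{Schmidt}.

\para{Adding bounds}
Let $\PP$ be obtained from $\CC$ by adding to each homset a new least element
$\nil$ and a new greatest element $\infty$. A composite is $\nil$ if one of its
factors is $\nil$. Otherwise it is $\infty$ if one of its factors is $\infty$,
and it is computed in $\CC$ in the remaining case. Nonempty joins of arrows of
$\CC$ are the same in $\CC$ and in $\PP$, and it follows at once that $\PP$ is a
quantaloid. Residuals of arrows of $\CC$ are also the same in $\CC$ and in
$\PP$. Moreover,
\begin{equation}\label{eq:nil}
r\bs\infty=\infty,\qquad r\bs\nil=\nil,\qquad \nil/r=\nil
\qquad\text{whenever } r\ne\nil .
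\end{equation}

An \emph{operator} is a formal expression $(-)\circ r$ or $(-)/r$, where
$r:Y\to Z$ is an arrow of $\PP$ other than $\nil$. The first has source $Z$ and
target $Y$, and the second has source $Y$ and target $Z$. An operator $\theta$
with source $U$ and target $W$ defines a monotone map $\PP(U,X)\to\PP(W,X)$ for
each object $X$. These maps satisfy
\begin{equation}\label{eq:op}
\theta(\nil)=\nil,\qquad \theta(a\bs s)\le a\bs\theta(s)
\qquad(a:X\to X',\ s:U\to X').
\end{equation}
The inequality follows from $a\circ(a\bs s)\circ r\le s\circ r$ for the first
kind of operator, and from $(a\bs s)/r=a\bs(s/r)$ for the second.

\para{Points, lines, and rules}
We define a set of \emph{points}, each point $i$ having an object $\tau(i)$ as
its \emph{type}. There is a point $o_Y$ of type $Y$ for each object $Y$. For
each operator $\theta$, with source $U$ and target $W$, there are six further
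points: $i_\theta,i'_\theta,j_\theta,j'_\theta$ of type $U$, and
$k_\theta,k'_\theta$ of type $W$. Each operator $\theta$ also contributes four
\emph{lines}:
\[
\{i_\theta,j_\theta,k_\theta\},\qquad
\{i_\theta,i'_\theta,o_U\},\qquad
\{j_\theta,j'_\theta,o_U\},\qquad
\{k_\theta,k'_\theta,o_W\}.
\]
The first is \emph{twisted} and the other three are \emph{plain}. Two distinct
lines share at most one point, and every point of type $Y$ lies on a plain line
through $o_Y$.

Lines carry \emph{rules}. The twisted line above carries the single rule
$(i_\theta,j_\theta,k_\theta,\theta)$. A plain line with points of type $Y$
carries the six rules $(i,j,k,(-)\circ\id_Y)$, where $i,j,k$ are its points in
any order.

A \emph{tuple over $X$} assigns to each point $i$ an arrow
$f(i)\in\PP(\tau(i),X)$. Its \emph{support} is the set of points $i$ with
$f(i)\ne\nil$. It \emph{obeys} the rule $(i,j,k,\theta)$ if
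\[
\theta\bigl(f(i)\wedge f(j)\bigr)\le f(k).
\]
Let $L_X$ be the set of tuples over $X$ that obey all the rules, and that
either are constantly $\infty$ or have their support contained in a line. Since
operators are monotone, $L_X$ is closed under arbitrary coordinatewise meets.
It is therefore a complete lattice.

Write $[s]_i$ for the tuple with value $s$ at $i$ and $\nil$ elsewhere. It
belongs to $L_X$, because $\theta(\nil)=\nil$. Each $f\in L_X$ is the join of
the tuples $[f(i)]_i$.

\begin{lemma}\label{lem:join}
Let $(i,j,k,\theta)$ be a rule and let $s,t\in\PP(\tau(i),X)$. The join
$[s]_i\vee[t]_j$ in $L_X$ is the tuple $w$ with values $s$, $t$,
$\theta(s\wedge t)$ at $i,j,k$, and $\nil$ elsewhere.
\end{lemma}
\begin{proof}
An upper bound of $[s]_i$ and $[t]_j$ in $L_X$ obeys the rule, so it is above
$w$. It remains to check that $w$ obeys all the rules. A line other than
$\{i,j,k\}$ meets the support of $w$ in at most one point, so its rules hold
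because $\theta'(\nil)=\nil$ for every operator $\theta'$. If $\{i,j,k\}$ is
twisted, its only rule holds by the definition of $w$. If it is plain, the
values of $w$ on it are $s,t,s\wedge t$, and each of them is above the meet of
the other two.
\end{proof}

\para{The functor}
For $a\in\PP(X,X')$ and $f\in L_{X'}$, define $(a\bs f)(i):=a\bs f(i)$. We
claim that $a\bs f\in L_X$. If $a=\nil$, this tuple is constantly $\infty$.
Otherwise, by \eqref{eq:nil}, the map $a\bs(-)$ preserves the constant tuple
$\infty$ and does not enlarge supports. It also preserves each rule, since by
\eqref{eq:op}
\[
\theta\bigl((a\bs f(i))\wedge(a\bs f(j))\bigr)
=\theta\bigl(a\bs(f(i)\wedge f(j))\bigr)
\le a\bs\theta\bigl(f(i)\wedge f(j)\bigr)\le a\bs f(k).
\]
The map $a\bs(-):L_{X'}\to L_X$ preserves all meets, so it has a left adjoint
$\varphi(a)\in\SLatt(L_X,L_{X'})$. As $[s]_i\le a\bs f$ is equivalent to
$[a\circ s]_i\le f$, we have
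\begin{equation}\label{eq:phi}
\varphi(a)([s]_i)=[a\circ s]_i .
\end{equation}
The tuples $[s]_i$ generate $L_X$ under joins, so $\varphi:\PP\to\SLatt$ is a
functor and is monotone on homsets. It is an order embedding on each homset,
because $\varphi(a)([\id_X]_{o_X})=[a]_{o_X}$. The next proposition identifies
its image.

\begin{proposition}\label{prop:image}
A function $h\in\SLatt(L_X,L_{X'})$ is of the form $\varphi(c)$, for some
$c\in\PP(X,X')$, if and only if $h([\infty]_i)\le[\infty]_i$ for every point
$i$.
\end{proposition}
\begin{proof}
The condition is necessary by \eqref{eq:phi}. Assume that it holds. Then
$h([s]_i)\le[\infty]_i$, so we can write $h([s]_i)=[\eta_i(s)]_i$. Each map
$\eta_i:\PP(\tau(i),X)\to\PP(\tau(i),X')$ is monotone and preserves $\nil$.

Let $(i,j,k,\theta)$ be a rule. By Lemma~\ref{lem:join},
$[\theta(s)]_k\le[s]_i\vee[s]_j$. Applying $h$, we get
\[
[\eta_k(\theta(s))]_k\le[\eta_i(s)]_i\vee[\eta_j(s)]_j .
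\]
We use Lemma~\ref{lem:join} again to read off the coordinate $k$:
\begin{equation}\label{eq:eta}
\eta_k(\theta(s))\le\theta\bigl(\eta_i(s)\wedge\eta_j(s)\bigr)
\le\theta(\eta_i(s)).
\end{equation}
On a plain line, \eqref{eq:eta} says that the three maps $\eta_i,\eta_j,\eta_k$
coincide. Hence $\eta_i$ only depends on the type $Y$ of $i$, and we denote it
by $\eta_Y$.

Now let $r:Y\to Z$ be distinct from $\nil$ and let $s:Z\to X$. The twisted line
of $(-)\circ r$ gives $\eta_Y(s\circ r)\le\eta_Z(s)\circ r$. The twisted line
of $(-)/r$ gives
\[
\eta_Z(s)\le\eta_Z\bigl((s\circ r)/r\bigr)\le\eta_Y(s\circ r)/r,
\]
which is the opposite inequality. So $\eta_Y(s\circ r)=\eta_Z(s)\circ r$.
Taking $Z=X$, $s=\id_X$ and $c:=\eta_X(\id_X)$, we obtain
$\eta_Y(r)=c\circ r$. This also holds for $r=\nil$. By \eqref{eq:phi}, $h$ and
$\varphi(c)$ agree on all the tuples $[r]_i$, so they are equal.
\end{proof}

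\begin{proof}[Proof of Theorem~\ref{thm:interval}]
We restrict $\varphi$ to $\CC$. By Proposition~\ref{prop:image}, the image of
$\PP(X,Y)$ is a downset of $\SLatt(L_X,L_Y)$. Since $\CC(X,Y)$ is the interval
$[\bot,\top]$ of $\PP(X,Y)$, (1) follows.

For (2), note that each arrow $a$ of $\CC$ satisfies
$\varphi(a)([\infty]_i)=[\infty]_i$ and $a\bs[\infty]_i=[\infty]_i$, by
\eqref{eq:phi} and \eqref{eq:nil}. Let $a,b$ be arrows of $\CC$ with the same
codomain and let $h:=\varphi(a)\bs\varphi(b)$. From
$\varphi(a)\circ h\le\varphi(b)$ we get
\[
h([\infty]_i)\le a\bs\varphi(b)([\infty]_i)=[\infty]_i .
\]
Thus $h=\varphi(c)$ for some arrow $c$ of $\PP$. Then $a\circ c\le b$, so
$h\le\varphi(a\bs b)$. The converse inequality holds because $\varphi$ is a
monotone functor. If instead $a,b$ have the same domain and
$h:=\varphi(b)/\varphi(a)$, then
\[
h([\infty]_i)=h\bigl(\varphi(a)([\infty]_i)\bigr)
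\le\varphi(b)([\infty]_i)=[\infty]_i ,
\]
and we conclude in the same way that $h=\varphi(b/a)$.

Finally, with one object and $n$ arrows there are $2(n+1)$ operators and
$8(n+1)$ lines. Hence $|L_X|\le 8(n+1)(n+2)^3+1\le 8(n+2)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An order isomorphism onto an interval of a complete lattice preserves nonempty
joins and meets. So the one-object case of Theorem~\ref{thm:interval} covers
complete residuated lattices, and finite ones in particular. In general, we
first embed $A$ into its MacNeille completion.
\end{proof}

The embedding so obtained preserves all the nonempty joins and meets that exist
in $A$. For a quantale, its image can also be described by means of a single
function.

\begin{corollary}
For each unital quantale $A$ there are a complete lattice $L$ and an idempotent
$z\le\id_L$ in $\Q(L)$ such that $\{h\in\Q(L)\mid z\circ h=z=h\circ z\}$ is a
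subalgebra of $\Q(L)$ isomorphic to $A$.
\end{corollary}
\begin{proof}
Let $z:=\varphi(\bot)$. Each $\varphi(a)$ lies in the given set. Conversely, if
$z\circ h=z=h\circ z$, then $z=h\circ z\le h\le z\bs z=\varphi(\top)$, so $h$
lies in the image of $\varphi$.
\end{proof}

By \cite{San20}, the completely distributive lattices form the largest
\emph{full} subcategory of $\SLatt$ which is an involutive quantaloid, that is,
a Girard quantaloid in the sense of \cite{Rosenthal}.
Theorem~\ref{thm:interval} shows that every small involutive quantaloid occurs
inside $\SLatt$, once homsets are replaced by intervals closed under residuals.

\section{Generic elements}\label{sec:generic}

In this section and in the next one, $A$ is a fixed nontrivial residuated
lattice.

\begin{definition}
An \emph{$A$-module} is a complete lattice $L$ with a map $\varphi:A\to\Q(L)$
that preserves the unit, products and binary joins. For $a\in A$ and $x\in L$
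we write $ax:=\varphi(a)(x)$ and $a\bs x:=\rho(\varphi(a))(x)$. The module is
\emph{strict} if $a\top=\top$ and $a\bs\bot=\bot$ for all $a\in A$. An element
$g\in L$ is \emph{generic} if, for all $a,b\in A$,
\[
ag\wedge bg=(a\wedge b)g,\qquad a\bs(bg)=(a\bs b)g .
\]
\end{definition}

In a strict module, $\bot$ and $\top$ are fixed by all the maps $a(-)$ and
$a\bs(-)$, so they are generic.

Let $A^{\rev}$ be $A$ with the same order and the reversed product; this
exchanges the two residuals. If $L$ is an $A$-module, then $L^\partial$ is an
$A^{\rev}$-module, on which $a$ acts by $x\mapsto a\bs x$, with right adjoint
$x\mapsto ax$. Strictness is preserved, and dualizing twice gives back $L$. A
generic element $m$ of $L^\partial$ satisfies in particular
\begin{equation}\label{eq:cogeneric}
a(b\bs m)=(b/a)\bs m .
\end{equation}

\begin{definition}
A module $L$ is \emph{generically determined} if the following holds for all
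$h\in\Q(L)$ and $c\in A$: if $h(g)\le cg$ for every generic $g\in L$, then
$h\le\varphi(c)$.
\end{definition}

\begin{lemma}\label{lem:criterion}
If both $L$ and $L^\partial$ are generically determined, then
$\varphi:A\to\Q(L)$ is a homomorphism of residuated lattices.
\end{lemma}
\begin{proof}
Since $\varphi$ is a monotone monoid homomorphism, we always have
\[
\varphi(a\wedge b)\le\varphi(a)\wedge\varphi(b),\qquad
\varphi(a\bs b)\le\varphi(a)\bs\varphi(b),\qquad
\varphi(b/a)\le\varphi(b)/\varphi(a).
\]
Let $g\in L$ be generic. If $h=\varphi(a)\wedge\varphi(b)$, then
$h(g)\le ag\wedge bg=(a\wedge b)g$. If $h=\varphi(a)\bs\varphi(b)$, then
$h(g)\le a\bs(bg)=(a\bs b)g$. So the first two inequalities are equalities.

Now let $h=\varphi(b)/\varphi(a)$ and let $m$ be generic in $L^\partial$. We
have $h(a(b\bs m))\le b(b\bs m)\le m$. By \eqref{eq:cogeneric}, this gives
$(b/a)\bs m\le\rho(h)(m)$ in $L$. Since $\rho(h)\in\Q(L^\partial)$ and
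$L^\partial$ is generically determined, $(b/a)\bs x\le\rho(h)(x)$ for all
$x\in L$. Taking left adjoints, $h\le\varphi(b/a)$.
\end{proof}

All the modules that we need are obtained from the next observation.

\begin{lemma}\label{lem:sub}
Let $K$ be a sublattice of a product of strict modules. Suppose that $K$
contains the bounds of the product, is closed under the componentwise maps
$a(-)$ and $a\bs(-)$, and is complete in the induced order. Then these maps
make $K$ a strict module, and each element of $K$ with generic components is
generic.
\end{lemma}
\begin{proof}
The adjunction between $a(-)$ and $a\bs(-)$ restricts to $K$, so $a(-)$
preserves the joins of $K$. The remaining conditions are equations involving
only $\wedge,\vee,\bot,\top,a(-),a\bs(-)$, all of which are computed
componentwise.
\end{proof}

Note that infinite joins and meets in $K$ need not be componentwise. Our
construction depends on this freedom.

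\para{The module of ideals}
Let $F$ consist of the ideals of $A$, the empty set $\nil$, and a new greatest
element $\infty$. It is a complete lattice and, as recalled in
Section~\ref{sec:defs}, it satisfies the lattice identities of $A$. For
$I\ne\infty$ put
\[
aI:=\down\{as\mid s\in I\},\qquad a\bs I:=\{s\in A\mid as\in I\},
\]
and let $a\infty:=\infty$ and $a\bs\infty:=\infty$. Then $F$ is a strict
module. The element $u:=\down 1$ satisfies $au=\down a$, from which it follows
that $u$ is generic.

If $L$ is a strict module and $x\in L$, define $\ev_x:F\to L$ by
\[
\ev_x(I):=\bigvee_{s\in I}sx\quad(I\neq\infty),\qquad \ev_x(\infty):=\top .
\]
Since $(s\vee t)x=sx\vee tx$, the map $\ev_x$ preserves finite joins, the empty
one included. It commutes with the action of $A$, and $\ev_x(u)=x$.

\begin{lemma}\label{lem:cover}
For each strict module $L$ there are a strict module $E$, satisfying the
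lattice identities of $A$, and a map $\gamma:E\to L$ such that:
\begin{enumerate}
\item $\gamma$ preserves $\bot$ and binary joins, and $\gamma(ae)=a\gamma(e)$
for all $a\in A$ and $e\in E$;
\item for each $x\in L$ there is a nonempty set $G_x$ of generic elements of
$E$ such that $\gamma(g)=\bot$ for all $g\in G_x$, while
$\gamma(\bigvee G_x)=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an infinite regular cardinal $\kappa>|F|$, and let $N$ be the set of
antitone functions $\kappa\to F$. It is closed under all pointwise joins and
meets, and under the maps $a(-)$ and $a\bs(-)$. So it is a strict module.

Each $f\in N$ takes some value on an unbounded subset of $\kappa$. Being
antitone, $f$ is then eventually constant, and we let $\lim f$ be its eventual
value. The map $\lim:N\to F$ preserves finite joins and commutes with the
action.

For $\alpha<\kappa$, let $g_\alpha\in N$ have value $u$ at each
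$\beta\le\alpha$ and $\nil$ elsewhere. It is generic by Lemma~\ref{lem:sub}. We
have $\lim g_\alpha=\nil$, whereas $\bigvee_\alpha g_\alpha$ is constantly $u$.

Now put $E:=N^L$ and
\[
\gamma(e):=\bigvee_{x\in L}\ev_x(\lim e_x).
\]
The lattice $E$ is a sublattice of a power of $F$, and (1) follows from the
properties of $\lim$ and of the maps $\ev_x$. For (2), let $G_x$ consist of the
elements of $E$ whose component at $x$ is some $g_\alpha$ and whose other
components are $\bot$.
\end{proof}

\section{A representation that respects lattice identities}\label{sec:tower}

Let $\VV_A$ be the variety of lattices generated by the lattice reduct of $A$
and its dual. We are going to construct a module in $\VV_A$ to which
Lemma~\ref{lem:criterion} applies.

\para{Two kinds of steps}
Given a strict module $L$, choose $E$ and $\gamma$ as in
Lemma~\ref{lem:cover}, and let
\[
L^+:=\{(x,e)\in L\times E\mid\gamma(e)\le x\}.
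\]
This set is closed under arbitrary meets, since $\gamma$ is monotone. It is
closed under finite joins and under $a(-)$, by Lemma~\ref{lem:cover}(1). It is
closed under $a\bs(-)$, because $\gamma(e)\le x$ implies
\[
a\,\gamma(a\bs e)=\gamma(a(a\bs e))\le\gamma(e)\le x .
\]
By Lemma~\ref{lem:sub}, $L^+$ is a strict module.

Applying the same construction to the $A^{\rev}$-module $L^\partial$, we define
$L^-:=((L^\partial)^+)^\partial$. This is a strict $A$-module of the form
\[
L^-=\{(x,e)\in L\times E\mid x\le\gamma(e)\}.
\]
Here $E$ is a strict module satisfying the lattice identities of $A^\partial$,
and $\gamma$ is monotone and preserves $\top$. In both $L^+$ and $L^-$, finite
joins and meets and the maps $a(-)$ and $a\bs(-)$ are componentwise.

\para{The limit}
We alternate the two steps:
\[
L_0:=F,\qquad
L_{n+1}:=\begin{cases}L_n^+,& n\text{ even},\\ L_n^-,& n\text{ odd}.\end{cases}
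\]
Let $E_n$ and $\gamma_n$ be the data used at step $n$. Thus
$L_{n+1}\subseteq L_n\times E_n$, and we let $\pi_n:L_{n+1}\to L_n$ be the
first projection. For the rest of this section,
\[
L:=\Bigl\{y\in\prod_{n}L_n\ \Bigm|\ \pi_n(y_{n+1})=y_n\text{ for all }n\Bigr\}.
\]

\begin{lemma}\label{lem:limit}
$L$ is a strict module and belongs to $\VV_A$.
\end{lemma}
\begin{proof}
The maps $\pi_n$ preserve finite joins and meets, and commute with $a(-)$ and
$a\bs(-)$. So $L$ is closed under these operations. It is also the set of fixed
points of the monotone map $(y_n)_n\mapsto(\pi_n(y_{n+1}))_n$ on the complete
lattice $\prod_nL_n$. By Tarski's theorem \cite{Tarski} it is complete, and
Lemma~\ref{lem:sub} applies. The lattices $F$ and $E_n$ belong to $\VV_A$.
Hence so does each $L_n$, by induction, and so does $L$.
\end{proof}

For $y\in L$, define $e_n(y)\in E_n$ by $y_{n+1}=(y_n,e_n(y))$. For any fixed
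$n$, an element $y$ is determined by $y_n$ and the components $e_k(y)$ with
$k\ge n$. The order and the finitary operations of $L$ can be computed on these
data.

For $x\in L_n$, let $\iota_n(x)$ be the element $y\in L$ such that $y_n=x$ and,
for $k\ge n$,
\[
e_k(y)=\begin{cases}\bot,& k\text{ even},\\ \top,& k\text{ odd}.\end{cases}
\]
It exists because $\gamma_k(\bot)=\bot$ for even $k$ and $\gamma_k(\top)=\top$
for odd $k$. The map $\iota_n$ is monotone. Since all the modules are strict,
it commutes with the action and sends generic elements to generic elements.

\begin{lemma}\label{lem:above}
Let $n$ be even and let $x\in L_n$. There is a join $v$ of generic elements of
$L$ such that $\iota_n(x)\le v$ and $v_n=x$.
\end{lemma}
\begin{proof}
Let $G_x\subseteq E_n$ be as in Lemma~\ref{lem:cover}. The pairs $(\bot,g)$,
for $g\in G_x$, and the pair $(x,\bigvee G_x)$ all belong to $L_{n+1}$. Put
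\[
\hat g:=\iota_{n+1}(\bot,g),\qquad
v:=\iota_{n+1}\Bigl(x,\bigvee G_x\Bigr).
\]
Each $\hat g$ is generic and below $v$. Moreover $v_n=x$ and
$\iota_n(x)=\iota_{n+1}(x,\bot)\le v$.

It remains to show that $v$ is the least upper bound of the $\hat g$. Let
$w\in L$ be any upper bound. Then $e_n(w)\ge\bigvee G_x$ and therefore
\[
w_n\ge\gamma_n(e_n(w))\ge\gamma_n\Bigl(\bigvee G_x\Bigr)=x .
\]
Since $G_x$ is nonempty, we also have $e_k(w)=\top$ for all odd $k>n$. As
$e_k(v)=\bot$ for all even $k>n$, we conclude that $v\le w$.
\end{proof}

\begin{proposition}\label{prop:determined}
Both $L$ and $L^\partial$ are generically determined.
\end{proposition}
\begin{proof}
Let $h\in\Q(L)$ and $c\in A$ satisfy $h(g)\le cg$ for all generic $g$. Then
$h(v)\le cv$ for every join $v$ of generic elements. By Lemma~\ref{lem:above},
\begin{equation}\label{eq:level}
\bigl(h(\iota_n(x))\bigr)_n\le cx
\qquad\text{for all even $n$ and all $x\in L_n$.}
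\end{equation}

Let $y\in L$. For $m\ge0$, let $y^{(m)}$ be obtained from $y$ by keeping $y_m$,
keeping $e_k(y)$ for odd $k\ge m$, and replacing $e_k(y)$ with $\bot$ for even
$k\ge m$. We check by induction on $k\ge m$ that $y^{(m)}_k\in L_k$ and
$y^{(m)}_k\le y_k$. At an even step, the condition to be met is
$\gamma_k(\bot)\le y^{(m)}_k$, which is trivial. At an odd step, it follows
from $y^{(m)}_k\le y_k\le\gamma_k(e_k(y))$. So $y^{(m)}\in L$ and
$y^{(m)}\le y$. Since $y^{(m)}_m=y_m$ for each $m$, we have
$y=\bigvee_m y^{(m)}$ in $L$.

For even $n\ge m$ we have $y^{(m)}\le\iota_n(y^{(m)}_n)$, so \eqref{eq:level}
gives
\[
\bigl(h(y^{(m)})\bigr)_n\le c\,y^{(m)}_n\le(cy)_n .
\]
This holds for arbitrarily large $n$ and hence, by applying the projections,
for all $n$. Thus $h(y^{(m)})\le cy$ for each $m$, and
$h(y)=\bigvee_mh(y^{(m)})\le cy$. This proves that $L$ is generically
determined.

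The argument only used that $L$ is the limit of a sequence of strict modules in
which the two kinds of steps alternate. The choice of $L_0$ and the kind of the
first step played no role. Now $L^\partial$ is the limit of the
$A^{\rev}$-modules $L_n^\partial$, and dualizing exchanges the two kinds of
steps. So the same argument, with ``even'' and ``odd'' exchanged, applies to
$L^\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $A$ is trivial, take a one-element lattice. Otherwise take the module $L$
constructed above, which belongs to $\VV_A$ by Lemma~\ref{lem:limit}. By
Proposition~\ref{prop:determined} and Lemma~\ref{lem:criterion},
$\varphi:A\to\Q(L)$ is a homomorphism of residuated lattices. It is injective,
since $\varphi(a)(\iota_0(u))=\iota_0(\down a)$.
\end{proof}

\section{Involutive subalgebras of $\Q(L)$}\label{sec:involutive}

For a lattice term $q$, let $q^\partial$ be the term obtained by exchanging
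$\wedge$ and $\vee$. With each inclusion $p\le q$ between lattice terms in $n$
variables we associate the following inclusion in the language of residuated
lattices:
\begin{equation*}
q^\partial(x_1,\dots,x_n)\cdot p(y_1,\dots,y_n)
\ \le\ x_1y_1\vee\dots\vee x_ny_n . \tag{$\varepsilon_{p,q}$}
\end{equation*}
These inclusions are related in spirit to Andr\'eka's obstructions to
representing ordered semigroups by binary relations \cite{Andreka}.

\begin{proposition}\label{prop:translate}
A complete lattice $L$ satisfies $p\le q$ if and only if $\Q(L)$ satisfies
$\varepsilon_{p,q}$.
\end{proposition}
\begin{proof}
Suppose that $L$ satisfies $p\le q$. Let $f_i,g_i\in\Q(L)$ and $t\in L$, and
put
\[
w:=\bigvee_i f_i(g_i(t)),\qquad m_i:=\rho(f_i)(w).
\]
Then $g_i(t)\le m_i$ and $f_i(m_i)\le w$. We claim that every lattice term $r$
satisfies
\[
r(\vec g\,)(t)\le r(\vec m),\qquad
r^\partial(\vec f\,)\bigl(r(\vec m)\bigr)\le w .
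\]
Both inequalities are proved by induction on $r$. For the first, it is enough
to recall that joins in $\Q(L)$ are pointwise and that meets are below the
pointwise meets. For the second, suppose that $f(m)\le w$ and $f'(m')\le w$.
Then $(f\vee f')(m\wedge m')\le w$, and
\[
(f\wedge f')(m\vee m')=(f\wedge f')(m)\vee(f\wedge f')(m')\le w .
\]
This proves the claim. Since $p(\vec m)\le q(\vec m)$, we obtain
\[
q^\partial(\vec f\,)\bigl(p(\vec g\,)(t)\bigr)
\le q^\partial(\vec f\,)\bigl(p(\vec m)\bigr)
\le q^\partial(\vec f\,)\bigl(q(\vec m)\bigr)\le w,
\]
which is $\varepsilon_{p,q}$ evaluated at $t$.

For the converse we may assume that $L$ is nontrivial. The map $t\mapsto\cst_t$
is a lattice homomorphism $L\to\Q(L)$. The map $t\mapsto\ann_t$ is a lattice
homomorphism $L^\partial\to\Q(L)$: we have $\ann_s\vee\ann_t=\ann_{s\wedge t}$
pointwise, and $\ann_s\wedge\ann_t=\ann_{s\vee t}$ because $h\le\ann_t$ is
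equivalent to $h(t)=\bot$. Given $t_1,\dots,t_n\in L$, substitute $\ann_{t_i}$
for $x_i$ and $\cst_{t_i}$ for $y_i$ in $\varepsilon_{p,q}$. As
$\ann_t\circ\cst_t=\bot$, we get
$\ann_{q(\vec t\,)}\circ\cst_{p(\vec t\,)}=\bot$. Evaluating at $\top$ gives
$p(\vec t\,)\le q(\vec t\,)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the lattice reduct of $A$ is in $\VV$. Since $A$ is involutive,
$A^\partial$ is isomorphic to $A$ as a lattice. So the lattice given by
Theorem~\ref{thm:B} is in $\VV$.

Conversely, let $A$ embed into $\Q(L)$ with $L\in\VV$, and let $p\le q$ hold in
$\VV$. By Proposition~\ref{prop:translate}, $A$ satisfies $\varepsilon_{p,q}$.
Let $0$ be a dualizing element of $A$ and let $b_1,\dots,b_n\in A$. Substitute
$0/b_i$ for $x_i$ and $b_i$ for $y_i$. The right-hand side of
$\varepsilon_{p,q}$ is then below $0$. Since $b\mapsto0/b$ exchanges joins and
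meets, the left-hand side is $(0/q(\vec b\,))\cdot p(\vec b\,)$. Therefore
\[
p(\vec b\,)\le(0/q(\vec b\,))\bs0=q(\vec b\,).
\]
Thus $A$ satisfies every inclusion valid in $\VV$.
\end{proof}

\section{Consequences for the theory of the $\Q(L)$}\label{sec:remarks}

\begin{corollary}\label{cor:theory}
The algebras $\Q(L)$ have the same universal theory as the class of all
residuated lattices. Those with $L$ finite have the same universal theory as
the finite residuated lattices, and they generate the variety of all residuated
lattices.
\end{corollary}
\begin{proof}
Universal sentences pass to subalgebras, so the statements on universal
theories follow from Theorem~\ref{thm:A}. The variety of residuated lattices is
generated by its finite members \cite{OT,GJ}.
\end{proof}

By contrast, no proper variety of lattices suffices. Write $\Q(\VV)$ for the
variety of residuated lattices generated by the $\Q(L)$, with $L$ a complete
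member of $\VV$.

\begin{corollary}
For varieties of lattices $\VV$ and $\WW$, we have
$\Q(\VV)\subseteq\Q(\WW)$ if and only if $\VV\subseteq\WW$. If $\VV$ is
self-dual, then $\Q(\VV)$ contains every residuated lattice whose lattice
reduct is in $\VV$.
\end{corollary}
\begin{proof}
Suppose that $\VV\not\subseteq\WW$, so that some inclusion $p\le q$ holds in
$\WW$ and fails in a member of $\VV$. By Section~\ref{sec:defs}, this member
embeds into a complete member $L$ of $\VV$. By
Proposition~\ref{prop:translate}, $\varepsilon_{p,q}$ holds in $\Q(\WW)$ and
fails in $\Q(L)$. The other implication is obvious, and the last statement
follows from Theorem~\ref{thm:B}.
\end{proof}

\begin{corollary}
Every residuated lattice embeds into a simple one, and every finite residuated
lattice embeds into a finite simple one.
\end{corollary}
\begin{proof}
The lattices built for Theorem~\ref{thm:A} are nontrivial, so it suffices to
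show that $\Q(L)$ is simple for nontrivial $L$. We adapt the proof given for
chains in \cite{GGMS}. Let $\equiv$ be a congruence with $f\equiv g$ and
$f\not\le g$. Then $k:=(f\bs g)\wedge\id_L$ satisfies $k\equiv\id_L$ and
$k<\id_L$. Choose $x$ with $k(x)<x$, and put $l:=\ann_{k(x)}$ and
$h:=(l\circ k)/l$. We have $h(\top)=h(l(x))\le l(k(x))=\bot$, so $h=\bot$. But
$h\equiv l/l$ and $l/l\ge\id_L$, whence $\bot\equiv\id_L$. By composition,
every element is congruent to $\bot$.
\end{proof}

We end with two limits on possible improvements.

\begin{remark}\label{rem:bounds}
In general an embedding into $\Q(L)$ can preserve neither of the bounds. Let
$A$ be a bounded residuated lattice with $1=\top$ and at least three elements.
An embedding that preserves $\top$ would give $\id_L=\cst_\top$, so $L$ and
$\Q(L)$ would have at most two elements. An embedding that preserves $\bot$
also preserves $\top=\bot\bs\bot$. In particular, the interval in
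Theorem~\ref{thm:A} cannot always be a principal ideal.
\end{remark}

\begin{remark}
The finiteness in Theorem~\ref{thm:A} cannot be combined with
Theorem~\ref{thm:B}. Indeed, the three-element MV-chain does not embed into
$\Q(L)$ for any finite distributive lattice $L$. Otherwise, the image $f$ of
its middle element would satisfy $f<\id_L$ and $f\bs(f\circ f)=f$. Choose
$j\in L$ minimal with $f(j)<j$. Then $j$ is join-irreducible, hence join-prime,
and $f(f(j))=f(j)$ by minimality. Let $h(t):=j$ if $j\le t$, and $h(t):=\bot$
otherwise. Then $h\in\Q(L)$ and $f\circ h\le f\circ f$. It follows that
$h\le f$, and so $j\le f(j)$, a contradiction.
\end{remark}

\section{Conclusions and open problems}

Residuated lattices are, up to isomorphism, exactly the sets of join-continuous
endofunctions of a complete lattice that are closed under the operations of
$\Q(L)$, and the same is true with ``finite'' added on both sides. For
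involutive residuated lattices we have also determined which lattice identities
can be imposed on $L$: they are precisely those of the algebra being
represented. This solves the Cayley problem of \cite{San20} in the form where
the dualizing element is a parameter of the representation. Embeddability into
those $\Q(L)$ that are themselves involutive is a more restrictive condition,
which we have not studied here.

Three questions seem worth pursuing. First, the lattice of
Section~\ref{sec:tower} exploits the failure of both infinite distributive
laws. Can $L$ be chosen to be a frame when $A$ is distributive? A positive
answer would give a representation in pointfree topology. Second, for algebras
that are not involutive, Theorem~\ref{thm:B} gives a sufficient condition for
membership in $\Q(\VV)$ and Proposition~\ref{prop:translate} a necessary one.
We do not have an axiomatization of $\Q(\VV)$, even when $\VV$ is the variety
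of distributive lattices. Third, Remark~\ref{rem:bounds} raises the problem of
characterizing the bounded residuated lattices that embed into some $\Q(L)$
with their bounds preserved.

\end{document}
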